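\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\title[Delaunay asymptotics by reflection]{Delaunay Asymptotics by
Reflection for the Singular Escobar--Yamabe Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geq3$, we give a short proof that a positive
solution of the Escobar--Yamabe equation for a smooth metric, with
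critical two-sided growth at an isolated boundary singularity, is
asymptotic to a single Delaunay solution or to the cylindrical
solution. A monotonicity formula shows that the averaged trace is
almost even about each of its critical points, and two reflections
compose to a period. The argument needs neither the classification of
global solutions, nor the Hamiltonian, nor the classification of Jacobi
fields along periodic solutions. It gives the relative error
$O(|x|^\delta)$ for every $\delta<1$, with derivatives of all orders.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $g$ be a smooth Riemannian metric on a manifold with boundary of
dimension $n\geq3$. We write it in boundary Fermi coordinates
$x=(\overline x,x_n)$ on a half-ball $B_\rho^+=\{|x|<\rho,\ x_n\geq0\}$,
so that $g_{ij}(0)=\delta_{ij}$ and $g_{in}=\delta_{in}$. Throughout,
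\[
 a=\frac{n-2}{2},\qquad p=\frac{n}{n-2}=1+\frac1a .
\]
We consider positive $U\in C^\infty(B_\rho^+\setminus\{0\})$ that solve
the singular Escobar--Yamabe problem
\begin{equation}\label{eq:geometric}
 \begin{cases}
 -\Delta_gU+\dfrac{n-2}{4(n-1)}R_gU=0 & \text{for }x_n>0,\\[4pt]
 \partial_{\nu_g}U+a\,h_gU=a\,U^p & \text{for }x_n=0,\ x\ne0,
 \end{cases}
\end{equation}
where $R_g$ is the scalar curvature, $h_g$ the mean curvature, and
$\nu_g=-\partial_{x_n}$ the outward normal.

The models for the singularity live on the cylinder $\R\times S$, where
$S=\Sph^{n-1}_+$ is the closed upper hemisphere with outward conormal
$\nu$. Let $C_n>0$ solve $\Delta_SC_n=a^2C_n$ with $C_n=1$ on
$\partial S$. Its conormal derivative is a constant $c>0$, and we put
$b_n=(c/a)^a$. The function $b_nr^{-a}v(-\log r,\theta)$ of $x=r\theta$
solves \eqref{eq:geometric} for the Euclidean metric exactly when
\begin{equation}\label{eq:model}
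 \cL v:=v_{tt}+\Delta_Sv-a^2v=0\ \text{ in }\R\times S,\qquad
 \partial_\nu v=c\,v^p\ \text{ on }\R\times\partial S .
\end{equation}
A function is \emph{cylindrically symmetric} if it depends on $\theta$
only through $\theta_n$. We call $C_n$ the \emph{cylindrical solution}.
A \emph{Delaunay solution} is a positive cylindrically symmetric
solution of \eqref{eq:model} that is periodic and nonconstant in $t$.
Its \emph{necksize} is the minimum of its trace on
$\R\times\partial S$. Following Bogo~\cite{BogoI,BogoII}, we write
$v_\eps$ for the Delaunay solution whose trace attains the minimum
value $\eps\in(0,1)$ at $t=0$, and $T_\eps$ for its least period, and we
set $v_1=C_n$. That this notation is unambiguous is part of
\cite[Theorem~A]{BogoI}. We use it only to name the limit after the
limit has been constructed.

For the Yamabe equation without boundary, convergence to a Fowler
solution was proved by Caffarelli, Gidas and Spruck~\cite{CGS}, refined
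by Korevaar, Mazzeo, Pacard and Schoen~\cite{KMPS}, and extended to
curved metrics in low dimensions by Marques~\cite{Marques}. For the flat
boundary problem, Caffarelli, Jin, Sire and Xiong~\cite{CJSX} obtained
the critical growth rate and the symmetry of global singular solutions.
Liao and Ma~\cite{LiaoMa} obtained the growth rate for curved metrics
when $n=3,4$. Convergence to a single model, at some positive power
rate, was proved by Jin, Liao and Xiong~\cite[Theorem~1.4]{JLX} for the
flat metric, and by Bogo~\cite[Theorem~D]{BogoII} and
Liao~\cite[Theorem~1.2]{Liao} for smooth metrics. We give a shorter
proof of Bogo's theorem, in a slightly stronger form.

\subsection*{Main result}

\begin{introtheorem}\label{thm:main}
Let $n\geq3$ and let $U$ be a positive smooth solution of
\eqref{eq:geometric}. Assume that, for some $c_0,C_0>0$,
\begin{equation}\label{eq:hyp}
 c_0|\overline x|^{-a}\leq U(\overline x,0)\leq C_0|\overline x|^{-a}
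 \qquad\text{for }0<|\overline x|<\rho .
\end{equation}
Then there is a solution $v$ of \eqref{eq:model}, either $C_n$ or a
Delaunay solution with necksize in $(0,1)$, for which
$U_*(r\theta)=b_nr^{-a}v(-\log r,\theta)$ has the following property.
For every $\delta\in(0,1)$ and every integer $k\geq0$ there is $C>0$
such that
\begin{equation}\label{eq:main}
 \sum_{j=0}^k|x|^{a+j}\,|D^j(U-U_*)(x)|\leq C|x|^\delta
 \qquad\text{for }0<|x|<\rho/2 .
\end{equation}
In particular, $U=(1+O(|x|^\delta))U_*$. No other cylindrical or
Delaunay solution satisfies \eqref{eq:main} for any $\delta>0$. Thus
$v=v_{\eps_*}(\cdot+\tau_*,\cdot)$ with a unique $\eps_*\in(0,1]$, and
$\tau_*$ is unique modulo $T_{\eps_*}$ if $\eps_*<1$.
\end{introtheorem}

Theorem~D of~\cite{BogoII} is the case $k=2$ with one unspecified
$\delta>0$. The example in \cite[Section~5.2]{BogoII} shows that
exponents $\delta>1$ are impossible in general.

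\medskip
\noindent\emph{Idea of the proof.}
Let $w$ be the transform of $U$ on the cylinder, and let $Y(t)$ be the
average of its trace. A maximum principle, with a conformal Jacobi field
as barrier, shows that $w$ is cylindrically symmetric up to an
exponentially small error. Applied to a second conformal derivative, the
same principle gives $Y''<a^2Y$ for large $t$. Now suppose that
$Y'(s)=0$. The inequality just obtained makes an explicit energy of the
odd function $w(s+t,\cdot)-w(s-t,\cdot)$ almost monotone. This energy
starts nonpositive and ends near zero, so $Y$ is even about $s$ up to an
exponentially small error. Starting from two nondegenerate critical
points and reflecting repeatedly, we obtain critical points whose
spacing converges exponentially. Twice the limiting spacing is an
asymptotic period of $w$, and a telescoping sum produces $v$.

\subsection*{Structure of the paper}

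Section~\ref{sec:prelim} passes to the cylinder and records elementary
facts about the limits of $w$. Section~\ref{sec:conformal} contains the
maximum principle and its consequences, and
Section~\ref{sec:reflection} the monotonicity formula.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:asymptotics}.
Besides standard linear elliptic theory, the only result we quote is the
symmetry theorem of~\cite{CJSX}, which the earlier proofs also use.

\subsection*{Relation to concurrent work}

The proofs in~\cite{JLX,BogoII,Liao} have a common plan. One classifies
the global solutions, shows that the Hamiltonian determines them up to
translation, classifies the Jacobi fields along them, and then controls
a moving phase by a blow-up argument. The classification rests on a
two-dimensional linear theory, bifurcation and continuation
in~\cite{JLX}, and on the separate paper~\cite{BogoI} in Bogo's
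approach. These structural results are of independent interest. We
neither use nor reprove them. Nor do we address Liao's theorem that, at
a nonremovable singularity, the lower bound in \eqref{eq:hyp} follows
from the upper bound.

Our closest predecessor is~\cite{BogoI}, which treats exact global
solutions. There, uniqueness for odd solutions of a Robin problem yields
symmetry about critical points of the trace, their nondegeneracy, and
then periodicity. That scheme and the test against $C_n$ in
Lemma~\ref{lem:two} are Bogo's. Reflection about critical points also
appears, for an ordinary differential equation, in~\cite{FK}. Bogo
proves odd uniqueness by spectral decompositions, in one appendix for
$n\geq5$ and another for $n=3,4$. In the first range he too uses
second-order inequalities for the trace. The positive fields $h_\pm$ of
Section~\ref{sec:conformal} and the proof of Lemma~\ref{lem:bounds} are
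those of~\cite{BogoII}, and the spectral argument in
Lemma~\ref{lem:cylinder} is as in~\cite{JLX}. Our energy is modeled on
the monotonicity formulas of Cabr\'e and Sol\`a-Morales~\cite{CSM} and
of Frank, Lenzmann and Silvestre~\cite{FLS}.

The simplification comes from three ingredients: the proof of
$y''<a^2y$ in Proposition~\ref{prop:conformal}; the energy in
Lemma~\ref{lem:odd}, which covers all dimensions at once and tolerates a
source term; and the use of reflections directly on $w$, which treats
the periodic and cylindrical limits together.

\section{Preliminaries}\label{sec:prelim}

We fix the notation, estimate the transform of $U$, and describe its
limits under translation.

\subsection{Notation}

Let $\beta=\arccos\theta_n\in[0,L]$, where $L=\pi/2$. We shorten
``cylindrically symmetric'' to \emph{symmetric}. For a smooth symmetric
function $\phi(t,\beta)$ we have $\phi_\beta(t,0)=0$ and
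\[
 \Delta_S\phi=\phi_{\beta\beta}+2a\cot\beta\,\phi_\beta,\qquad
 \partial_\nu\phi=\phi_\beta(t,L).
\]
The equation $\cL\phi=0$ says that $r^{-a}\phi(-\log r,\theta)$ is
harmonic. A harmonic function with zero Cauchy data on a piece of a
hyperplane extends harmonically by zero, and hence vanishes. Thus
\begin{equation}\label{eq:cauchy}
 \cL\phi=0\ \text{ and }\ \phi=\partial_\nu\phi=0\text{ on }
 \R\times\partial S\quad\Longrightarrow\quad\phi=0 .
\end{equation}

A smooth function defined for large $t$, on the cylinder, on its
boundary, or on the line, is \emph{negligible} if it and each of its
derivatives are $O(e^{-\delta t})$ for every $\delta<1$. On a compact
interval or finite cylinder, given $k$ and $\sigma\in(0,1)$, we have the
interpolation inequality
\begin{equation}\label{eq:interp}
 \|\phi\|_{C^k}\leq C\|\phi\|_{L^2}^{1-\sigma}\|\phi\|_{C^m}^\sigma
\end{equation}
for $m$ large. So a function whose derivatives are all bounded is
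negligible as soon as it is $O(e^{-\delta t})$ for every $\delta<1$.

\subsection{The geometric equation on the cylinder}

From now on $U$ is as in Theorem~\ref{thm:main}, and
\[
 w(t,\theta)=b_n^{-1}e^{-at}U(e^{-t}\theta).
\]

\begin{lemma}\label{lem:bounds}
On some half-cylinder $[t_*,\infty)\times S$, the function $w$ lies
between two positive constants and each of its derivatives is bounded.
Moreover, $\cL w$ and $\partial_\nu w-cw^p$ are negligible.
\end{lemma}

\begin{proof}
Let $U_r(z)=r^aU(rz)$ and $(g_r)_{ij}(z)=g_{ij}(rz)$ on the half-annulus
$1/4<|z|<4$. There $(g_r)_{ij}-\delta_{ij}=O(r)$ in every $C^k$ norm,
and
\[
 \Delta_{g_r}U_r=\tfrac{n-2}{4(n-1)}r^2R_g(rz)U_r,\qquad
 -\partial_{z_n}U_r=\bigl(aU_r^{1/a}-ar\,h_g(rz)\bigr)U_r
 \ \text{ on }z_n=0 .
\]
By \eqref{eq:hyp}, the boundary term of the weak formulation is
$\int_{z_n=0}K(\overline z)U_r\zeta$ with $K$ bounded uniformly in $r$.
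It equals $-\int_{z_n>0}K(\overline z)\,\partial_{z_n}(U_r\zeta)$. Hence
the even extension of $U_r$ solves a uniformly elliptic equation in
divergence form with bounded coefficients. Harnack's inequality and the
H\"older estimate \cite[Theorems~8.20 and~8.24]{GT}, together with
\eqref{eq:hyp}, give uniform positive upper and lower bounds and a
uniform H\"older bound on a smaller half-annulus. Iterating the Schauder
estimates for the Neumann problem~\cite{ADN} then bounds every
derivative of $U_r$ on $1/2\leq|z|\leq2$. Consequently $\Delta U_r$ and
the boundary function $\partial_{z_n}U_r+aU_r^p$ are $O(r)$ there in
every $C^k$ norm. With $r=e^{-t}$ and $ab_n^{1/a}=c$, these are the
assertions about $w$.
\end{proof}

\subsection{Limits and Jacobi fields}

Let $\cG$ be the set of $C^\infty_{\mathrm{loc}}$ limits of sequences
$w(s_j+\cdot,\cdot)$ with $s_j\to\infty$. By Lemma~\ref{lem:bounds},
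every such sequence has a convergent subsequence. The set $\cG$ is
compact and invariant under translation in $t$. Its elements solve
\eqref{eq:model} on $\R\times S$ and obey the same bounds as $w$.

We use the following theorem of Caffarelli, Jin, Sire and Xiong
\cite[Theorem~1.3, at order $1/2$]{CJSX}. \emph{Let $V$ be positive and
smooth on $\{x_n\geq0\}\setminus\{0\}$, with $\Delta V=0$ for $x_n>0$
and $-\partial_{x_n}V=V^p$ for $x_n=0$. If the singularity at $0$ is not
removable, then $V=V(|\overline x|,x_n)$, and $V$ is nonincreasing in
$|\overline x|$.} For $v\in\cG$, it applies to constant multiples of
\begin{equation}\label{eq:V}
 V_\pm(r\theta)=r^{-a}v(\mp\log r,\theta).
\end{equation}
In particular, $v$ is symmetric. We always denote its trace by
$y(t)=v(t,L)$, and we put $q_v=cp\,y^{1/a}$.

A \emph{Jacobi field} along $v$ is a smooth solution of $\cL\Phi=0$ on
$\R\times S$ with $\partial_\nu\Phi=q_v\Phi$. A function on $\R\times S$
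has \emph{slow growth} if it and its gradient are $O(e^{\delta|t|})$ for
some $\delta<1$.

\begin{lemma}\label{lem:blowup}
Let $\phi$ be smooth on $[t_*,\infty)\times S$ and bounded together with
each of its derivatives. Suppose that $\cL\phi$ and
$\partial_\nu\phi-cp\,w^{1/a}\phi$ are negligible, but that $\phi$ is
not. Then there are $\delta\in(0,1)$, $s_j\to\infty$, and bounded
$d_j>0$ with $d_je^{\delta s_j}\to\infty$, such that
\[
 w(s_j+\cdot,\cdot)\to v\in\cG,\qquad
 d_j^{-1}\phi(s_j+\cdot,\cdot)\to\Phi
 \qquad\text{in }C^\infty_{\mathrm{loc}},
\]
where $\Phi$ is a nonzero Jacobi field of slow growth along $v$.
\end{lemma}

\begin{proof}
Let $d(t)=\max_S|\phi(t,\cdot)|$. There are $\delta\in(0,1)$ and
$\tau_j$ with $d(\tau_j)e^{\delta\tau_j}\to\infty$. Let $s_j$ maximize
$d(s)e^{-\delta|s-\tau_j|}$ over $s\geq t_*$, and put $d_j=d(s_j)$. The
triangle inequality gives
\[
 d_je^{\delta s_j}\geq d(\tau_j)e^{\delta\tau_j},\qquad
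 d(s)\leq d_je^{\delta|s-s_j|}\quad\text{for }s\geq t_* .
\]
The first inequality shows that $s_j\to\infty$, and that any negligible
function tends to zero in $C^\infty_{\mathrm{loc}}$ after translation by
$s_j$ and division by $d_j$. The second inequality and the Schauder
estimates give a subsequence converging to a Jacobi field of slow growth
with $\max_S|\Phi(0,\cdot)|=1$.
\end{proof}

\subsection{Oscillation about the cylindrical solution}

\begin{lemma}\label{lem:two}
If $v\in\cG$ and $v\neq C_n$, then $\inf y<1<\sup y$, and $y$ has at
least two critical points.
\end{lemma}

\begin{proof}
The function $m(t)=\int_0^LvC_n\sin^{2a}\beta\dd\beta$ is bounded, and
Green's identity gives $m''=c(y-y^p)$. If $y-1$ did not take both signs,
then $m$ would be convex or concave, hence constant. This would give
$y\equiv1$, and so $v=C_n$ by \eqref{eq:cauchy}. Suppose next that $y$
has at most one critical point. Then it has positive limits at
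$\pm\infty$, and both equal $1$ because $m$ is bounded. So $y$ attains a
maximum above $1$ and a minimum below $1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cylinder}
The trace of a nonzero symmetric Jacobi field of slow growth along $C_n$
has the form $\alpha\sin(\xi t+\tau)$ with $\alpha\xi\neq0$.
\end{lemma}

\begin{proof}
Let $\mu_0\leq\mu_1\leq\cdots$ and $A_0,A_1,\ldots$ be the eigenvalues
and eigenfunctions of the form
\[
 Q(A)=\int_0^L\bigl((A')^2+a^2A^2\bigr)\sin^{2a}\beta\dd\beta
      -cp\,A(L)^2
\]
in $L^2(\sin^{2a}\beta\dd\beta)$. Since $Q(C_n)=c-cp<0$, we have
$\mu_0<0$. On the hyperplane $A(L)=0$ we have
$Q(A)\geq(a^2+n-1)\|A\|^2$, because $n-1$ is the first Dirichlet
eigenvalue of $S$. Hence $\mu_1>1$ and $A_0(L)\neq0$. The coefficient of
$A_k$ in the Jacobi field solves $\Phi_k''=\mu_k\Phi_k$. For $k\geq1$,
slow growth forces it to vanish. The lemma follows with
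$\xi=\sqrt{-\mu_0}$.
\end{proof}

\section{Conformal fields and cylindrical symmetry}\label{sec:conformal}

We derive a maximum principle from the infinitesimal conformal maps of
the half-space. It gives both the asymptotic symmetry of $w$ and a
differential inequality for the trace.

For $1\leq i\leq n-1$, define
\[
 Z_i^\pm\phi=e^{\pm t}\bigl(\theta_i(a\phi\pm\phi_t)
       -\nabla_S\theta_i\cdot\nabla_S\phi\bigr).
\]
In Euclidean variables $Z_i^+\phi=-r^a\partial_{x_i}(r^{-a}\phi)$, and
$Z_i^-$ is the conjugate of $Z_i^+$ by $t\mapsto-t$. Also
$\partial_\nu\phi=-r^{a+1}\partial_{x_n}(r^{-a}\phi)$ on the boundary.
Since $\partial_{x_i}$ commutes with $\Delta$ and $\partial_{x_n}$, the
operator $Z=Z_i^\pm$ preserves the kernel of $\cL$ and satisfies
$\partial_\nu Z\phi=(Z+e^{\pm t}\theta_i)\partial_\nu\phi$. For
$v\in\cG$ and a constant $k$, the product rule now shows that, on
$\R\times\partial S$,
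\begin{equation}\label{eq:rule}
 \partial_\nu\phi=kv^{1/a}\phi\quad\Longrightarrow\quad
 \partial_\nu Z\phi=kv^{1/a}\Bigl(Z\phi+\frac{\phi\,Zv}{av}\Bigr).
\end{equation}
Taking $\phi=v$ and $k=c$, we see that $Zv$ is a Jacobi field. By
symmetry,
\[
 Z_i^\pm v=e^{\pm t}\theta_ih_\pm,\qquad
 h_\pm=av\pm v_t-\cot\beta\,v_\beta .
\]
The functions $h_\pm$ are smooth, since $Z_1^\pm v$ is smooth and
vanishes on $\{\theta_1=0\}$.

We claim that $\inf h_\pm>0$. With $V_\pm$ as in \eqref{eq:V}, the
harmonic function
\[
 -\partial_{x_1}V_\pm=r^{-a-2}x_1\,h_\pm(\mp\log r,\beta)
\]
is nonnegative for $x_1>0$ by the symmetry theorem, and it is not
identically zero. So it is positive where $x_1,x_n>0$. Hopf's lemma and
the Robin condition exclude zeros with $x_1>0=x_n$. Where $x_1=0<x_n$,
Hopf's lemma makes its $x_1$-derivative positive. Thus $h_\pm>0$ for
$0\leq\beta\leq L$. The claim follows because $\cG$ is compact and
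translation invariant.

\begin{lemma}\label{lem:max}
Let $v\in\cG$ and $i\in\{1,2\}$, and let
$\Sigma=\{\theta_1>0,\ \theta_i>0\}\subset\R\times S$. Suppose that
$\phi$ is smooth on $\R\times S$, has slow growth, and vanishes where
$\theta_1\theta_i=0$. If $\cL\phi=0$, and $\partial_\nu\phi\geq q_v\phi$
on $\Sigma\cap(\R\times\partial S)$, then $\phi\geq0$ in $\Sigma$.
\end{lemma}

\begin{proof}
Consider the Jacobi field
\[
 z=Z_1^+v+Z_1^-v=\theta_1(e^th_++e^{-t}h_-).
\]
The quotient $\chi=\phi/z$ is smooth. It tends to zero uniformly as
$|t|\to\infty$, since $|\phi|\leq C|\theta_1|e^{\delta|t|}$ with
$\delta<1$. In $\Sigma$ it satisfies
$\operatorname{div}(z^2\nabla\chi)=0$, with $\partial_\nu\chi\geq0$ on
$\R\times\partial S$. For $\eta>0$, the function
$\zeta=\min\{\chi+\eta,0\}$ vanishes for large $|t|$, and $z^2\zeta$
vanishes on the faces $\theta_1\theta_i=0$. Therefore
\[
 \int_\Sigma z^2|\nabla\zeta|^2
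 =\int_{\Sigma\cap(\R\times\partial S)}z^2\zeta\,\partial_\nu\chi\leq0 .
\]
Hence $\zeta=0$ in $\Sigma$, and we let $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:conformal}
Let $v\in\cG$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every Jacobi field of slow growth along $v$ is symmetric.
\item The trace satisfies $y''<a^2y$ on $\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{lem:max} with $i=1$ to both signs of the part of
the field that is odd in $\theta_1$. This part vanishes. After a
rotation, the same holds for every reflection of
$(\theta_1,\ldots,\theta_{n-1})$, and reflections generate $O(n-1)$.

(ii) Let $\Psi=Z_2^-Z_1^+v$. The exponential factors cancel, so $\Psi$
and its gradient are bounded. It is odd in $\theta_1$ and in $\theta_2$,
and $\cL\Psi=0$. By \eqref{eq:rule} with $\phi=Z_1^+v$ and $k=cp$,
\[
 \partial_\nu\Psi-q_v\Psi=\frac{q_v}{ay}\,\theta_1\theta_2h_+h_->0
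 \qquad\text{on }\R\times\partial S\text{ where }\theta_1,\theta_2>0 .
\]
Lemma~\ref{lem:max} with $i=2$ gives $\Psi\geq0$ in $\Sigma$. At a zero
of $\Psi$ on $\Sigma\cap(\R\times\partial S)$ we would have
$\partial_\nu\Psi\leq0$, so there is no such zero. Finally, on the
boundary $Z_1^+v=e^t\theta_1(ay+y')$ and
$\nabla_S\theta_1\cdot\nabla_S\theta_2=-\theta_1\theta_2$. Hence, on the
boundary,
\[
 \Psi=\theta_1\theta_2\,(a-\partial_t)(ay+y')
     =\theta_1\theta_2\,(a^2y-y''). \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:W}
There is a smooth symmetric function $W$, with trace $Y(t)=W(t,L)$, such
that $w-W$ and $\cL W$ are negligible and $W_\beta(t,L)=cY^p$. After
increasing $t_*$, there is $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:concave}
 Y''\leq\lambda^2a^2Y\ \text{ on }[t_*,\infty),\qquad
 y''\leq\lambda^2a^2y\ \text{ on $\R$ for all }v\in\cG .
\end{equation}
\end{corollary}

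\begin{proof}
Let $\Omega$ be an infinitesimal rotation of
$(\theta_1,\ldots,\theta_{n-1})$. The function $\Omega w$ has zero
average over these rotations. If it were not negligible,
Lemma~\ref{lem:blowup} would give a nonzero Jacobi field of slow growth
with zero average, contrary to Proposition~\ref{prop:conformal}(i).
Applying this to a basis of the fields $\Omega$, we find that
$w-\overline w$ is negligible, where $\overline w$ is the rotational
average of $w$. Then
$e(t)=\overline w_\beta(t,L)-c\,\overline w(t,L)^p$ is negligible as
well, and we take $W=\overline w+e(t)\cos\beta$. By
Proposition~\ref{prop:conformal}(ii) and compactness,
\[
 \limsup_{t\to\infty}\frac{Y''(t)}{Y(t)}
 \leq\max_{v\in\cG}\frac{y''(0)}{y(0)}<a^2 ,
\]
which gives \eqref{eq:concave}.
\end{proof}

\section{Reflection about critical points of the trace}
\label{sec:reflection}

We first estimate odd solutions of a linear Robin problem. We then apply
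the estimate to the difference between $W$ and its mirror image.

\begin{lemma}\label{lem:odd}
Let $R\geq\ell\geq1$, and let $\phi$ be smooth, symmetric and odd in $t$
on $[-R,R]\times S$, with $\phi_t(0,L)=0$. Let $q\in C^1([0,R])$,
$\lambda<1$, $M>0$ and $\eta\geq0$. Suppose that, for $0\leq t\leq R$,
\begin{gather*}
 \phi_\beta(t,L)=q(t)\phi(t,L),\qquad
 M^{-1}\leq q\leq M,\qquad q'\leq\lambda\tanh(at)\,q,\\
 |\phi|+|\nabla\phi|\leq M,\qquad |\cL\phi|\leq\eta\sinh t .
\end{gather*}
Then, with $C$ depending only on $n,\lambda,M,\ell$,
\[
 \int_0^\ell\phi(t,L)^2\dd t\leq C\bigl(\eta^2R+e^{-2R}\bigr).
\]
\end{lemma}

\begin{proof}
Put
\[
 \kappa=\tanh(at),\quad f=\cosh(at)^{-1/a},\quad
 \psi=\frac{\phi}{\sinh(at)},\quad G=\frac{\cL\phi}{\sinh(at)} .
\]
Then $f'=-\kappa f$ and $\kappa'=a(1-\kappa^2)$. The function $\psi$ is
smooth and even in $t$, satisfies the same Robin condition as $\phi$,
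and has $\psi(0,L)=0$. With
$N=\sin\beta\,\psi_t+\kappa\cos\beta\,\psi_\beta$, its equation for
$t>0$ is
\begin{equation}\label{eq:psi}
 \Lambda:=\psi_{tt}+\psi_{\beta\beta}
 =G-\frac{2a}{\kappa}\psi_t-2a\cot\beta\,\psi_\beta
 =G-\frac{2aN}{\kappa\sin\beta}.
\end{equation}
Write $\int$ for $\int_0^L\dd\beta$, and define
\begin{gather*}
 I=\frac12\int\sin\beta\,(\psi_t^2-\psi_\beta^2),\qquad
 J=\int\cos\beta\,\psi_t\psi_\beta,\\
 E=f\Bigl(I+\kappa J+\frac12q\,\psi(t,L)^2\Bigr).
\end{gather*}
Integration by parts in $\beta$, with $\psi_\beta(t,0)=0$, gives
\begin{align*}
 I'&=\int\sin\beta\,\psi_t\Lambda+J-q\,\psi(t,L)\psi_t(t,L),\\
 J'&=\int\cos\beta\,\psi_\beta\Lambda+I-\frac12\psi_t(t,0)^2 .
\end{align*}
In the derivative of $E$, the terms $\kappa I$ cancel, and so do the
terms $q\psi\psi_t$. What remains is
\begin{equation}\label{eq:E}
 \frac{E'}{f}=\int N\Lambda+(a+1)(1-\kappa^2)J
   -\frac\kappa2\psi_t(t,0)^2+\frac12(q'-\kappa q)\psi(t,L)^2 .
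\end{equation}

Let $X=\int N^2/(\kappa\sin\beta)$. Since
$N^2\geq4\kappa\sin\beta\cos\beta\,\psi_t\psi_\beta$, we have
$J\leq X/4$. By \eqref{eq:psi} and Young's inequality,
$\int N\Lambda\leq-2aX+X/4+\int G^2$. The resulting coefficient of $X$
in \eqref{eq:E} is at most $(2-7a)/4$, which is negative because
$a\geq1/2$. Hence
\begin{equation}\label{eq:monotone}
 E'\leq f\int G^2-\frac{1-\lambda}{2}\,\kappa fq\,\psi(t,L)^2 .
\end{equation}

At $t=0$ we have $\kappa=0$, $\psi_t=0$ and $\psi(0,L)=0$, so
$E(0)\leq0$. Using $a\geq1/2$ again,
\[
 |E(R)|\leq Ce^{-(2a+1)R}\leq Ce^{-2R},\qquad
 fG^2\leq\eta^2\frac{f\sinh^2t}{\sinh^2(at)}\leq C\eta^2 .
\]
Integrating \eqref{eq:monotone} over $(0,R)$ therefore gives
\[
 \int_0^R\frac{\kappa fq}{\sinh^2(at)}\,\phi(t,L)^2\dd t
 \leq C\bigl(\eta^2R+e^{-2R}\bigr).
\]
The weight on the left has a positive lower bound on $(0,\ell]$.
\end{proof}

\begin{proposition}\label{prop:reflection}
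\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\ell>0$ and $\delta\in(0,1)$ there is $C$ such that, at
every critical point $s\geq t_*+\ell+1$ of $Y$,
\[
 \|Y(s+\cdot)-Y(s-\cdot)\|_{C^2([-\ell,\ell])}\leq Ce^{-\delta s}.
\]
\item If $v\in\cG$ and $v\neq C_n$, then every zero of $y'$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $R=s-t_*$ and $\phi(t,\beta)=W(s+t,\beta)-W(s-t,\beta)$. This
function is odd in $t$, has bounded derivatives, and satisfies
$\phi_t(0,L)=2Y'(s)=0$. Its Robin coefficient is
\[
 q(t)=cp\int_0^1Y_\sigma(t)^{1/a}\dd\sigma,\qquad
 Y_\sigma(t)=\sigma Y(s+t)+(1-\sigma)Y(s-t),
\]
which lies between positive constants. We have $Y_\sigma'(0)=0$, and
$Y_\sigma''\leq\lambda^2a^2Y_\sigma$ by \eqref{eq:concave}. So
$Y_\sigma'\cosh(\lambda at)-\lambda aY_\sigma\sinh(\lambda at)$ is
nonincreasing and vanishes at $t=0$. For $t\geq0$ it follows that
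$Y_\sigma'\leq\lambda a\tanh(at)Y_\sigma$, and hence
$q'\leq\lambda\tanh(at)\,q$. Since $\partial_t\cL W$ is negligible,
\[
 |\cL\phi(t,\beta)|\leq C\int_{s-t}^{s+t}e^{-\delta\tau}\dd\tau
 \leq2Ce^{-\delta s}\sinh t\qquad\text{for }0\leq t\leq R .
\]
Lemma~\ref{lem:odd} now gives
$\|\phi(\cdot,L)\|_{L^2(-\ell,\ell)}\leq C\sqrt{R}\,e^{-\delta s}$. As
$\delta<1$ is arbitrary, (i) follows from \eqref{eq:interp}.

(ii) After a translation, suppose that $y'(0)=0$. Repeat the argument
with $v$ in place of $W$ and $s=0$. Now $\eta=0$ and $R$ is arbitrarily
large, so $y$ is even. The coefficient $q$ above is then $q_v$. If also
$y''(0)=0$, Lemma~\ref{lem:odd} applies with this same coefficient to
$v_t(t,\beta)-v_t(-t,\beta)$, whose trace is $2y'$. Thus $y$ is
constant, which contradicts Lemma~\ref{lem:two}.
\end{proof}

\section{Asymptotics at an isolated boundary singularity}
\label{sec:asymptotics}

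We find an asymptotic period of $Y$ by repeated reflection, transfer it
to $w$, and sum the errors.

\begin{proposition}\label{prop:period}
There is $P>0$ such that $Y(\cdot+P)-Y$ is negligible.
\end{proposition}

\begin{proof}
If $w_t$ is negligible, any $P$ will do. Assume that it is not.

\medskip
\noindent\emph{Two nondegenerate critical points.}
Apply Lemma~\ref{lem:blowup} to $\phi=w_t$ to obtain
$\delta,s_j,d_j,v,\Phi$. We may assume that $d_j\to d_\infty$, so that
$v_t=d_\infty\Phi$. The field $\Phi$ is symmetric by
Proposition~\ref{prop:conformal}(i). Let $\varphi$ be its trace. Since
$w-W$ is negligible and $d_je^{\delta s_j}\to\infty$,
\begin{equation}\label{eq:profile}
 d_j^{-1}Y'(s_j+\cdot)\to\varphi\qquad\text{in }C^1_{\mathrm{loc}}(\R).
\end{equation}
The function $\varphi$ has two simple zeros $\sigma_0<\sigma_1$. Indeed,
if $d_\infty>0$, then $v\neq C_n$ and $\varphi=y'/d_\infty$, so
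Lemma~\ref{lem:two} and Proposition~\ref{prop:reflection}(ii) apply. If
$d_\infty=0$, then $y$ is constant, so $v=C_n$ by Lemma~\ref{lem:two},
and Lemma~\ref{lem:cylinder} applies.

Let $\ell=\sigma_1-\sigma_0$. Choose $0<r<\min\{1,\ell/4\}$ and
$\gamma>0$ such that $|\varphi'|>2\gamma$ within distance $3r$ of
$\sigma_0$ and of $\sigma_1$. Let $C_1$ be the constant in
Proposition~\ref{prop:reflection}(i) for the interval $[-3\ell,3\ell]$
and the exponent $\delta$. Fix a large $j$ and put $\mu=\gamma d_j$. By
\eqref{eq:profile}, $Y$ has critical points $t_0<t_1$ near
$s_j+\sigma_0$ and $s_j+\sigma_1$, with $|t_1-t_0-\ell|\leq r$ and
$|Y''|\geq2\mu$ within distance $2r$ of each. Since
$d_je^{\delta s_j}\to\infty$, we can also arrange that
\begin{equation}\label{eq:budget}
 \frac{C_1}{\mu}\sum_{i\geq0}e^{-\delta(t_1+i\ell/2)}<r .
\end{equation}

\medskip
\noindent\emph{Repeated reflection.}
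We construct critical points $t_2<t_3<\cdots$ of $Y$. Write
$\eta_k=C_1e^{-\delta t_k}/\mu$ and $e_k=\sum_{1\leq i<k}\eta_i$, so that
$e_0=e_1=0$. We require that $e_k<r$ and
\begin{equation}\label{eq:induction}
 \begin{gathered}
 |t_k-t_{k-1}-\ell|\leq r+e_k\qquad(k\geq1),\\
 |Y''(t)|\geq(2-e_k)\mu\quad\text{for }|t-t_k|\leq2r-e_k\qquad(k\geq0).
 \end{gathered}
\end{equation}
Suppose that $t_0,\ldots,t_k$ have been found, with $k\geq1$. Their gaps
lie in $[\ell/2,3\ell/2]$, so $e_{k+1}<r$ by \eqref{eq:budget}. Let
$t_k^*=2t_k-t_{k-1}$ be the mirror image of $t_{k-1}$ in $t_k$.
Proposition~\ref{prop:reflection}(i) at $t_k$ gives
$|Y'(t_k^*)|\leq\mu\eta_k$ and
\[
 |Y''(t)|\geq(2-e_{k-1}-\eta_k)\mu\geq\mu
 \qquad\text{for }|t-t_k^*|\leq2r-e_{k-1}.
\]
Since $\eta_k<r<2r-e_{k-1}$, the function $Y'$ has a zero $t_{k+1}$ with
\begin{equation}\label{eq:gap}
 |t_{k+1}-2t_k+t_{k-1}|\leq\mu^{-1}|Y'(t_k^*)|\leq\eta_k .
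\end{equation}
This point satisfies \eqref{eq:induction}, because
$e_{k-1}+\eta_k\leq e_k+\eta_k=e_{k+1}$.

\medskip
\noindent\emph{The period.}
Now $\mu$ is fixed. Let $\delta'\in(0,1)$ be arbitrary.
Proposition~\ref{prop:reflection}(i) gives
$Y'(t_k^*)=O(e^{-\delta't_k})$. By \eqref{eq:gap}, the gaps therefore
converge, and
\[
 2(t_{k+1}-t_k)=P+O(e^{-\delta't_k})
\]
for some $P\geq\ell$. For $t\in[t_{k-1},t_k]$, reflect first in $t_k$
and then in $t_{k+1}$. Up to errors $O(e^{-\delta't})$, the four numbers
\[
 Y(t),\qquad Y(2t_k-t),\qquad Y\bigl(t+2(t_{k+1}-t_k)\bigr),\qquad
 Y(t+P)
\]
agree. These intervals cover $[t_0,\infty)$, and the proposition
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be as in Proposition~\ref{prop:period}, and put
$\phi=w(\cdot+P,\cdot)-w$. Its trace is negligible, because $w-W$ is. By
Lemma~\ref{lem:bounds}, so are $\cL\phi$ and $\partial_\nu\phi$. If
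$\phi$ were not negligible, Lemma~\ref{lem:blowup} would give a nonzero
Jacobi field with zero trace, contrary to \eqref{eq:cauchy}. Hence
$\phi$ is negligible.

It follows that $w(\cdot+kP,\cdot)$ converges as $k\to\infty$ to a
$P$-periodic function $v\in\cG$, and that
\[
 v-w=\sum_{k\geq0}\phi(\cdot+kP,\cdot)
\]
is negligible. By Lemma~\ref{lem:two}, either $v=C_n$, or $v$ is a
Delaunay solution with necksize in $(0,1)$. We have
\[
 (U-U_*)(r\theta)=b_nr^{-a}(w-v)(-\log r,\theta),
\]
and each derivative in $x$ costs one factor $r^{-1}$. This proves
\eqref{eq:main}. The relative estimate follows because $v$ has a
positive lower bound.

Finally, suppose that $\widehat v$ has a period $\widehat P>0$ and also
satisfies \eqref{eq:main} for some $\delta>0$. Then $v-\widehat v\to0$
as $t\to\infty$. The function $v(\cdot+\widehat P,\cdot)-v$ is
$P$-periodic and tends to zero, so it vanishes. Then $v-\widehat v$ is
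$\widehat P$-periodic and tends to zero, so $v=\widehat v$. Thus $v$ is
unique. It determines $\eps_*=\min y$, and, when $\eps_*<1$, it
determines $\tau_*$ modulo its least period.
\end{proof}

\end{document}
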